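\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\s}{\mathbf{s}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Covariance-Based Activity Detection in Cooperative Multi-Cell
Massive MIMO: An Elementary Proof of the Scaling Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the scaling law of covariance-based activity detection
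in cooperative multi-cell massive multiple-input multiple-output (MIMO)
systems. Consider $B$ cells with $N$ devices each, random signature
sequences of length $L$, and a path-loss exponent $\gamma>2$. Wang, Liu,
Wang, and Yu showed that up to $c_1L^2/\log^2(eBN/L^2)$ active devices per
cell are identifiable with probability at least $1-\exp(-c_2L)$. Their proof
rests on a restricted isometry theorem for matrices with sub-exponential
columns. We give a short, self-contained proof of the same result, with the
same logarithm and the same probability, for both finite-alphabet and
spherical sequences. The main step bounds the sorted entries of a null
vector one at a time, using a single union bound and an average over signs.
No restricted isometry property, chaining argument, or Hanson--Wright
inequality is needed.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} massive machine-type communication, a network has to
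find out which few of its many devices are transmitting. Each device owns a
signature sequence of length $L$, and there are far too many devices for
these sequences to be orthogonal. The covariance-based
approach~\cite{haghighatshoar} estimates the activities from the sample
covariance matrices at the base stations (BSs). A covariance matrix has
$L^2$ real parameters, so one may hope to detect nearly $L^2$ active devices
when the BSs have many antennas.

Wang, Liu, Wang, and Yu~\cite[Theorem~2]{wang} proved that this is possible
in every cell of a cooperative network at once. For $B$ cells with $N$
devices each and a path-loss exponent $\gamma>2$, they showed that $K$
active devices per cell are identifiable with probability at least
$1-\exp(-c_2L)$ whenever
\begin{equation}\label{eq:law}
K\le c_1L^2/\log^2(eBN/L^2).
\end{equation}
The difficult part is a null space property (NSP) of the outer products of
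the signature sequences. In~\cite{wang} it is deduced from the restricted
isometry property (RIP), which is imported from random matrix theory. The
purpose of this paper is to show that the NSP, and with it~\eqref{eq:law},
has a direct and elementary proof.

\subsection{Related Works}

The single-cell scaling law for spherical sequences is due to Fengler,
Haghighatshoar, Jung, and Caire~\cite{fengler}; see
also~\cite{haghighatshoar,fenglerjung}. It was carried over to the
unrestricted maximum likelihood estimator (MLE) in~\cite{chenphase}. The
multi-cell law was conjectured in~\cite{chenmulti}, proved for spherical
sequences in~\cite{wangconf}, and extended to a finite alphabet
in~\cite{wang}.

All proofs of~\eqref{eq:law} known to us have three stages. First, the
centered outer products are shown to be sub-exponential by a Hanson--Wright
inequality~\cite{rv,adamczak}. Second, the RIP follows from a theorem of
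Adamczak, Litvak, Pajor, and Tomczak-Jaegermann~\cite[Theorem~3.3]{alpt},
whose proof combines decoupling with a multi-scale approximation of sparse
vectors. Third, the RIP is converted into the
NSP~\cite[Theorem~6.13]{foucart}. Later work on matrices with independent
columns treats heavier tails~\cite{glpt} or, through generic chaining,
arbitrary sets~\cite{planvershynin,diao}. The small-ball
method~\cite{lecue} avoids the RIP, but it works with independent rows,
which are not available here. Table~\ref{tab:compare} compares the existing
route with ours.

\begin{table*}[t]
\centering
\caption{Ingredients of the Two Proofs of the Scaling Law.}
\label{tab:compare}
\begin{tabular}{|l|l|l|}
\hline
Task & Proof in \cite{wang}, building on \cite{fengler} & This paper\\
\hline
Tails of one sequence & A Hanson--Wright inequality for each type
 & One application of Jensen's inequality for both types\\
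\hline
Uniform control & RIP theorem of \cite{alpt} & One union bound\\
\hline
Null space property & RIP-to-NSP theorem of \cite{foucart}
 & An average over signs, then a sum over entries\\
\hline
Inter-cell interference & Lattice sum compared with a double integral
 & Counting rings of cells\\
\hline
\end{tabular}
\end{table*}

Several of our ingredients are borrowed. The closest earlier argument is
that of~\cite{alpt}, which goes back to Bourgain~\cite{bourgain}. From it we
take the idea of fixing some columns, discretizing their linear
combinations, and testing these against the remaining columns. Splitting an
index set at random is the familiar device behind decoupling. Writing signs
as conditional expectations of Gaussian variables is
classical~\cite[Ch.~4]{lt}, and Gaussian comparison also underlies the proof
of the Hanson--Wright inequality in~\cite{rv}. The passage from the NSP to
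the multi-cell law, by taking traces and selecting an extremal cell, is that
of~\cite{wangconf,wang}. We only shorten it.

\subsection{Main Contributions}

The scaling law itself belongs to~\cite{wang}. Our contribution is its
proof, which has two features.
\begin{itemize}
\item \textit{Entrywise bound on null vectors.} We bound each sorted entry
of a null vector separately (Proposition~\ref{prop:decay}). The null space
equation makes certain partial sums small, and the difference of two such
sums eliminates the largest entries. This replaces both the RIP theorem and
the RIP-to-NSP theorem. To our knowledge, this argument is new.
\item \textit{Self-contained proof at full strength.} The two types of
sequences are handled together, and no cited result is used in any proof.
The conclusion holds simultaneously for all activity patterns and device
locations, with no lower bound on $BN/L^2$.
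\end{itemize}

\subsection{Paper Organization and Notations}

Section~\ref{sec:model} recalls the model, Section~\ref{sec:analysis} states
and explains the results, and Section~\ref{sec:conclusion} concludes. The
proofs are collected in the appendices.

We write $[p]=\{1,\ldots,p\}$, use natural logarithms, and denote the
imaginary unit by $\imath$. For a vector $\vv$, the restriction to an index
set $\mathcal S$ is $\vv_{\mathcal S}$, and the $k$-th largest of the numbers
$|v_i|$ is $v^{\downarrow}_k$. The $L\times L$ Hermitian matrices form a real
Euclidean space with inner product $\ip{\U}{\Y}=\tr(\U\Y)$ and norm
$\|\cdot\|_F$. All spans are real.

\section{System Model and Problem Formulation}\label{sec:model}

\subsection{System Model}

There are $B$ cells, each with $N$ single-antenna devices and one BS with
$M$ antennas. We number all $p\triangleq BN$ devices by $i\in[p]$. Device $i$
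has a signature sequence $\s_i\in\mathbb C^L$, an activity indicator
$a_i^\circ\in\{0,1\}$, and a known large-scale fading coefficient $g_{bi}>0$
to BS $b$. The set $\cK_j$ of active devices in cell $j$ has at most $K\le N$
elements, and $\cK\triangleq\bigcup_j\cK_j$. Under Rayleigh fading and
Gaussian noise of variance $\sigma_w^2$, the antennas of BS $b$ observe $M$
independent samples from
$\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma_b(\mathbf a^\circ))$, where
\begin{equation}
\boldsymbol\Sigma_b(\mathbf a)=\sum_{i=1}^p a_ig_{bi}\s_i\s_i^H+\sigma_w^2\I .
\end{equation}
We make the same two assumptions as~\cite{wang}.

\begin{assumption}\label{as:seq}
The sequences $\s_1,\ldots,\s_p$ are independent. Either all are uniform on
$\{(\pm1\pm\imath)/\sqrt2\}^L$ (Type~I), or all are uniform on the sphere of
radius $\sqrt L$ in $\mathbb C^L$ (Type~II).
\end{assumption}

\begin{assumption}\label{as:cell}
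The cells are distinct tiles of a regular hexagonal tiling with radius $R$,
and each BS is at the center of its cell. Moreover,
$g_{bi}=P_0(D_0/D_{bi})^\gamma$, where $D_{bi}>0$ is the distance from device
$i$ to BS $b$, and $P_0,D_0>0$ are constants.
\end{assumption}

\subsection{Problem Formulation}

Given the sample covariance matrices $\widehat{\boldsymbol\Sigma}_b$, the MLE
minimizes
\begin{equation}
\sum_{b=1}^B\Big(\log\det\boldsymbol\Sigma_b(\mathbf a)
+\tr\big(\boldsymbol\Sigma_b(\mathbf a)^{-1}
\widehat{\boldsymbol\Sigma}_b\big)\Big)
\end{equation}
over $\mathbf a\in[0,1]^p$. The question is how large $K$ may be if the
minimizer is to approach $\mathbf a^\circ$ as $M\to\infty$.

\section{Asymptotic Detection Performance Analysis}\label{sec:analysis}

We first recall the identifiability condition in which the scaling law is
phrased. We then study the null space of the outer products, and finally
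apply the result to the network.

\subsection{Consistency of the MLE}

Define
\begin{align}
\mathcal N&\triangleq\Big\{\x\in\mathbb R^p\;\Big|\;
 \sum_{i=1}^pg_{bi}x_i\s_i\s_i^H=\mathbf 0,\ \forall\, b\in[B]\Big\},\\
\mathcal C&\triangleq\{\x\in\mathbb R^p\mid
 x_i\le0\text{ on }\cK,\ x_i\ge0\text{ off }\cK\}.
\end{align}
These are the sets used in~\cite{wang}, because $\s_i^*\otimes\s_i$ is the
vectorization of $\s_i\s_i^H$. By~\cite[Theorem~3]{chenmulti}, the MLE
converges to $\mathbf a^\circ$ as $M\to\infty$ if and only if
$\mathcal N\cap\mathcal C=\{\mathbf 0\}$. This equivalence explains the
meaning of Theorem~\ref{thm:law} below and plays no role in its proof.

\subsection{Statistical Properties of Signature Sequences}

Call $\vv\in\mathbb R^p$ a \emph{null vector} if
$\sum_iv_i\s_i\s_i^H=\mathbf 0$, and put $\X_i\triangleq\s_i\s_i^H-\I$. Both
types of sequences satisfy $\|\s_i\|_2^2=L$, so
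\begin{equation}\label{eq:norm}
\|\X_i\|_F^2=L^2-L .
\end{equation}
Taking the trace shows that every null vector satisfies
\begin{equation}\label{eq:null}
\sum_{i=1}^pv_i=0\quad\text{and hence}\quad\sum_{i=1}^pv_i\X_i=\mathbf 0 .
\end{equation}
Besides~\eqref{eq:norm}, \eqref{eq:null}, and independence, the main argument
needs only the following moment bound.

\begin{lemma}\label{lem:mgf}
Under Assumption~\ref{as:seq}, every fixed Hermitian matrix $\U$ with
$\|\U\|_F=1$ satisfies $\E\exp(|\ip{\U}{\X_i}|/4)\le3$.
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:mgf}.
\end{IEEEproof}

The next proposition is the core of the paper.

\begin{proposition}\label{prop:decay}
Let Assumption~\ref{as:seq} hold with $L\ge2$, and let $t>0$. With
probability at least $1-e^{-t}$, all null vectors $\vv$ and all integers
$k\ge1$ with $2k-1\le p$ satisfy
\begin{equation}\label{eq:decay}
v^{\downarrow}_{2k-1}\le\frac{160}{L}
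\left(\frac{\log(ep/k)}{\sqrt k}+\frac{t}{k^{3/2}}\right)\|\vv\|_1 .
\end{equation}
\end{proposition}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:decay}.
\end{IEEEproof}

The idea is as follows. Let $\|\vv\|_1=1$, and take any partial sum of
$\sum_iv_i\X_i$ that has at most $2k$ terms and includes the $k-1$ largest
coefficients. It lies in a space of dimension at most $2k$. It also equals
minus the sum of the remaining terms, whose coefficients are at most $1/k$
and whose matrices are independent of that space. A union bound therefore
shows that its norm is $O(\log(ep/k)+t/k)$. Subtracting two such partial sums
cancels the largest coefficients and leaves the next $k$ terms with any signs
we choose. For suitable signs, the norm of this difference is at least of
order $L\sqrt k\,v^{\downarrow}_{2k-1}$. The largest coefficients, which force
a multi-scale analysis in the proof of the RIP, never have to be decomposed.

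Summing~\eqref{eq:decay} over $k$ gives the NSP.

\begin{theorem}\label{thm:nsp}
For every $\theta\in(0,1)$ there are $c_1,c_2>0$, depending only on $\theta$,
with the following property. If Assumption~\ref{as:seq} holds and $K\le p$
satisfies~\eqref{eq:law}, then with probability at least $1-\exp(-c_2L)$,
\begin{equation}\label{eq:nsp}
\|\vv_{\mathcal S}\|_1\le\theta\|\vv\|_1
\end{equation}
for all null vectors $\vv$ and all $\mathcal S\subseteq[p]$ with
$|\mathcal S|\le K$.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:nsp}.
\end{IEEEproof}

Inequality~\eqref{eq:nsp} is the stable NSP of~\cite[Theorem~1]{wang} with
$\rho=\theta/(1-\theta)$.

One range of parameters needs a separate comment. When $p$ is close to
$L^2/e$, the logarithm in~\eqref{eq:law} is close to zero and $K$ is
essentially unrestricted. The RIP result quoted in~\cite[Lemma~3]{wang}
assumes at least as many columns as rows, so it does not address this range.
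We cover it by the following lemma in order to prove the statement exactly as
written. The lemma is not needed when $p\ge L^2$.

\begin{lemma}\label{lem:window}
There is an absolute constant $\delta\in(0,1)$ such that, if
Assumption~\ref{as:seq} holds and $|\log(ep/L^2)|<\delta$, then with
probability at least $1-e^{-L/40}$ the only null vector is $\mathbf 0$.
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:window}.
\end{IEEEproof}

\subsection{Scaling Law Analysis}

We can now state the main theorem of~\cite{wang}.

\begin{theorem}\label{thm:law}
Let Assumptions~\ref{as:seq} and~\ref{as:cell} hold with $\gamma>2$. There
are $c_1,c_2>0$, depending only on $\gamma$, such that~\eqref{eq:law} implies
$\mathcal N\cap\mathcal C=\{\mathbf 0\}$ with probability at least
$1-\exp(-c_2L)$. Moreover, a single event of this probability works for all
device locations and all activity patterns with at most $K$ active devices
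per cell.
\end{theorem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:law}.
\end{IEEEproof}

The reason is that any nonzero $\x\in\mathcal N\cap\mathcal C$ produces, at a
suitably chosen BS, a null vector with a fixed fraction of its $\ell_1$-norm
on the active devices of one cell. Theorem~\ref{thm:nsp} excludes such
vectors. The condition $\gamma>2$ keeps this fraction independent of $B$.

\section{Conclusion}\label{sec:conclusion}

This paper gives an elementary proof of the quadratic scaling law
of~\cite{wang}. One moment bound, one union bound, and an average over signs
control every sorted entry of a null vector. The NSP and the multi-cell law
follow from this by short deterministic arguments.

Two questions are left aside. First, we have not optimized the constants, and
they are too crude to predict the phase transitions observed numerically
in~\cite{chenmulti,wang}. Second, we do not know whether the squared
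logarithm in~\eqref{eq:law} is necessary. Lemma~\ref{lem:mgf} ignores the
spectrum of $\U$, and a proof that exploits it might reduce the power of the
logarithm.

\appendices

\section{Proof of Lemma~\ref{lem:mgf}}\label{app:mgf}

We drop the index $i$ and generate $\s$ from
$\z\sim\mathcal{CN}(\mathbf 0,\I)$ in such a way that
\begin{equation}\label{eq:cond}
\X=\kappa\,\E[\z\z^H-\I\mid\s]\quad\text{with a constant }\kappa\in[1,2].
\end{equation}
For Type~I, let
$s_l=(\sgn\operatorname{Re}z_l+\imath\sgn\operatorname{Im}z_l)/\sqrt2$. Given
$\s$, the $z_l$ are independent, with $\E[z_l\mid\s]=\sqrt{2/\pi}\,s_l$ and
$\E[|z_l|^2\mid\s]=1$. Since $\X$ has zero diagonal, \eqref{eq:cond} holds
with $\kappa=\pi/2$. For Type~II, let $\s=\sqrt L\,\z/\|\z\|_2$. Since
$\|\z\|_2^2$ is independent of $\s$ and has mean $L$, \eqref{eq:cond} holds
with $\kappa=1$.

The eigenvalues $\mu_l$ of $\kappa\U/4$ satisfy $\sum_l\mu_l^2\le1/4$. By
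unitary invariance, $\kappa\ip{\U}{\z\z^H-\I}/4$ has the law of
$\sum_l\mu_l(|z_l|^2-1)$, where the $|z_l|^2$ are independent exponential
variables of mean one. Jensen's inequality and~\eqref{eq:cond} give
\begin{equation*}
\E\,e^{\ip{\U}{\X}/4}\le\prod_{l=1}^L\frac{e^{-\mu_l}}{1-\mu_l}
\le\prod_{l=1}^Le^{\mu_l^2}\le e^{1/4},
\end{equation*}
because $-\mu-\log(1-\mu)\le\mu^2$ for $|\mu|\le1/2$. The same holds for
$-\U$, and $2e^{1/4}<3$. \hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:decay}}\label{app:decay}

Write $\ell_k\triangleq\log(ep/k)$, so that $\ell_k\ge1$ for $k\in[p]$.
Step~I defines an event of high probability. Steps~II and~III are
deterministic.

\textbf{Step I: A union bound.}
In $\mathbb R^d$, fix a maximal set of unit vectors with pairwise distances
greater than $1$. The balls of radius $1/2$ around them are disjoint and lie
in a ball of radius $3/2$, so there are at most $3^d$ of them. By maximality,
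every unit vector is within distance $1$ of one of them, and thus has inner
product at least $1/2$ with it.

For each $\cA\subseteq[p]$, transfer such a set to
$\operatorname{span}\{\X_i\mid i\in\cA\}$ using the Gram--Schmidt basis. This
gives a set $\mathcal U_{\cA}$ of at most $3^{|\cA|}$ matrices of norm one
that depends only on $(\X_i)_{i\in\cA}$. For every nonzero $\Y$ in the span,
\begin{equation}\label{eq:net}
\|\Y\|_F\le2\ip{\U}{\Y}\quad\text{for some }\U\in\mathcal U_{\cA}.
\end{equation}

Consider the event that
\begin{equation}\label{eq:event}
\sum_{j\in\cJ}|\ip{\U}{\X_j}|\le4(7k\ell_k+t)
\end{equation}
for all $k\in[p]$, all disjoint $\cA,\cJ\subseteq[p]$ with $|\cA|\le2k$ and
$|\cJ|\le k$, and all $\U\in\mathcal U_{\cA}$. Fix $k,\cA,\cJ$ and condition
on $(\X_i)_{i\in\cA}$. By independence, Lemma~\ref{lem:mgf}, and Markov's
inequality, each of the at most $9^k$ matrices $\U$
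violates~\eqref{eq:event} with probability at most $3^ke^{-7k\ell_k-t}$.

The set $[p]$ has at most $(ep/k)^k=e^{k\ell_k}$ subsets of size at most $k$,
and $\cA$ is a union of two of them. Hence there are at most $e^{3k\ell_k}$
pairs $(\cA,\cJ)$, and the event fails with probability at most
\begin{equation*}
\sum_{k=1}^p27^ke^{-4k\ell_k-t}\le e^{-t}\sum_{k\ge1}(27e^{-4})^k\le e^{-t},
\end{equation*}
since $e^4>54$. From now on, assume that the event holds.

\textbf{Step II: Partial sums are small.}
Let $\vv$ be a null vector with $\|\vv\|_1=1$. Relabel the indices so that
$|v_1|\ge\cdots\ge|v_p|$, and fix $k\ge1$ with $2k-1\le p$. Put
$\Y_{\cA}\triangleq\sum_{i\in\cA}v_i\X_i$. We claim that
\begin{equation}\label{eq:partial}
\|\Y_{\cA}\|_F\le8(7\ell_k+t/k)
\quad\text{if }[k-1]\subseteq\cA\subseteq[2k-1].
\end{equation}
We may assume $\Y_{\cA}\ne\mathbf 0$ and choose $\U$ for it
by~\eqref{eq:net}. By~\eqref{eq:null},
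$\Y_{\cA}=-\sum_{j\notin\cA}v_j\X_j$, so
\begin{equation*}
\|\Y_{\cA}\|_F\le2\sum_{j\notin\cA}|v_j|\,|\ip{\U}{\X_j}|
\le\frac2k\sum_{j\in\cJ}|\ip{\U}{\X_j}| .
\end{equation*}
Here $\cJ$ consists of the $k$ indices $j\notin\cA$ with the largest values
of $|\ip{\U}{\X_j}|$, or of all $j\notin\cA$ if there are fewer than $k$. The
second inequality holds because the weights $|v_j|$, $j\notin\cA$, have sum
at most $1$ and satisfy $|v_j|\le|v_k|\le1/k$. Now~\eqref{eq:event}
gives~\eqref{eq:partial}.

\textbf{Step III: Averaging over signs.}
For any signs $\varepsilon_k,\ldots,\varepsilon_{2k-1}\in\{\pm1\}$, let
$\cA_\pm=[k-1]\cup\{j\mid\varepsilon_j=\pm1\}$. By~\eqref{eq:partial},
\begin{equation*}
\bigg\|\sum_{j=k}^{2k-1}\varepsilon_jv_j\X_j\bigg\|_F
=\|\Y_{\cA_+}-\Y_{\cA_-}\|_F\le16\Big(7\ell_k+\frac tk\Big).
\end{equation*}
Square the left-hand side and average over all choices of signs. The cross
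terms cancel, and by~\eqref{eq:norm} the average equals
\begin{equation*}
(L^2-L)\sum_{j=k}^{2k-1}v_j^2\ge\frac{L^2}{2}\,k\,v_{2k-1}^2 .
\end{equation*}
Thus $L\sqrt k\,|v_{2k-1}|\le16\sqrt2\,(7\ell_k+t/k)$. This
implies~\eqref{eq:decay}, since $112\sqrt2<160$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:nsp}}\label{app:nsp}

We may assume $K\ge1$. Put $\Lambda=\log(ep/L^2)$ and $u=K/L^2$, so
that~\eqref{eq:law} reads $u\Lambda^2\le c_1$. Let $\delta$ be as in
Lemma~\ref{lem:window}, and require $c_1<\delta^2$ and $c_2\le1/40$. If
$|\Lambda|<\delta$, that lemma gives the result.

Now let $|\Lambda|\ge\delta$, which is always the case when $p\ge L^2$. Then
$u\le c_1/\delta^2<1$, and in particular $L\ge2$. Apply
Proposition~\ref{prop:decay} with $t=c_2L$. We have
$\sum_{k\ge1}k^{-3/2}\le3$ and, by monotonicity of the integrand,
\begin{equation*}
\sum_{k=1}^K\frac{\ell_k}{\sqrt k}\le\int_0^K\frac{\log(ep/y)}{\sqrt y}\,dy
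=2\sqrt K(\ell_K+2)\le6\sqrt K\ell_K .
\end{equation*}
Hence, for $|\mathcal S|\le K$,
\begin{equation*}
\|\vv_{\mathcal S}\|_1\le2\sum_{k=1}^{\lceil K/2\rceil}v^{\downarrow}_{2k-1}
\le1920\,\big(\sqrt u\,\ell_K+c_2\big)\|\vv\|_1 .
\end{equation*}
Finally, $\ell_K=\Lambda+\log(1/u)$ and $\log(1/u)\le4u^{-1/4}$, so
\begin{equation*}
\sqrt u\,\ell_K\le\sqrt{c_1}+4(c_1/\delta^2)^{1/4}.
\end{equation*}
Choosing $c_1$ and $c_2$ small in terms of $\theta$ gives~\eqref{eq:nsp}.
\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:law}}\label{app:law}

We first bound the interference and then argue at an extremal cell, as
in~\cite[Appendix~C]{wang}.

The tiles that are exactly $r\ge1$ steps away from a cell $b$ form a ring of
$6r$ tiles. Their centers lie on the boundary of a regular hexagon around
BS $b$ with circumradius $\sqrt3Rr$ and inradius $3Rr/2$. If device $i$
belongs to a cell $j$ of this ring, then $D_{ji}\le R$ and
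$D_{bi}\ge3Rr/2-R\ge Rr/2$. Therefore
\begin{equation}\label{eq:ring}
g_{bi}\le(2/r)^\gamma g_{ji}.
\end{equation}
Put $\Gamma=1+\sum_{r\ge1}6r(2/r)^\gamma$, which is finite because
$\gamma>2$. We work on the event of Theorem~\ref{thm:nsp} with
$\theta=1/(4\Gamma)$. This event depends only on the signature sequences.

Let $\x\in\mathcal N\cap\mathcal C$. Choose a cell $b$ that maximizes
$\alpha_j\triangleq\sum_{i\in\cK_j}g_{ji}|x_i|$, and set $v_i=g_{bi}x_i$ for
all $i$. Then $\vv$ is a null vector and $\|\vv_{\cK_b}\|_1=\alpha_b$.
By~\eqref{eq:ring}, each cell $j$ in the $r$-th ring satisfies
$\|\vv_{\cK_j}\|_1\le(2/r)^\gamma\alpha_j\le(2/r)^\gamma\alpha_b$. Summing
over the cells gives $\|\vv_{\cK}\|_1\le\Gamma\|\vv_{\cK_b}\|_1$.

The entries of $\vv$ are nonpositive on $\cK$ and nonnegative elsewhere, and
they sum to zero by~\eqref{eq:null}. Together with~\eqref{eq:nsp}, this
yields
\begin{equation*}
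\|\vv\|_1=2\|\vv_{\cK}\|_1\le2\Gamma\|\vv_{\cK_b}\|_1\le\tfrac12\|\vv\|_1 .
\end{equation*}
Thus $\vv=\mathbf 0$, and $\x=\mathbf 0$ because all $g_{bi}$ are positive.
\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:window}}\label{app:window}

We expose the outer products one at a time, as in work on random Boolean
tensors~\cite{asw,baldi}. The counting step is the standard footprint
argument~\cite{geil}, which we give in full.

Put $q_L=(3/4)^{L/8-1/4}$, and choose $L_0\ge3$ such that
$L^2q_L\le e^{-L/40}$ for all $L\ge L_0$. Only finitely many pairs $(p,L)$
have $L<L_0$ and $|\log(ep/L^2)|\le1/4$. For none of them is the logarithm
zero, since $e$ is irrational. So there is $\delta\in(0,1/4]$ such that
$|\log(ep/L^2)|<\delta$ forces $L\ge L_0$. It also forces
$p\le e^{-3/4}L^2<L^2/2$.

It now suffices to show that $\mathbb P(\s\s^H\in\mathcal W)\le q_L$ for
every subspace $\mathcal W$ of Hermitian matrices with
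$\dim\mathcal W\le L^2/2$. Indeed, some $\s_i\s_i^H$ then lies in the span of
its predecessors with probability at most $pq_L\le e^{-L/40}$.

The Hermitian matrices $\Q$ with zero diagonal that are orthogonal to
$\mathcal W$ form a space of dimension $d\ge L^2/2-L>0$. If
$\s\s^H\in\mathcal W$, then $\s^H\Q\s=0$ for all of them. For Type~II this
has probability zero.

For Type~I, write $\s=(\x+\imath\mathbf y)/\sqrt2$, where
$\mathbf w=(\x,\mathbf y)$ is uniform on $\{\pm1\}^{2L}$. Then
\begin{multline*}
\s^H\Q\s=\sum_{l<m}\big[(x_lx_m+y_ly_m)\operatorname{Re}Q_{lm}\\
-(x_ly_m-y_lx_m)\operatorname{Im}Q_{lm}\big].
\end{multline*}
These polynomials in $\mathbf w$ form a space of dimension $d$. Order
monomials by degree and then lexicographically. Gaussian elimination gives a
basis with $d$ distinct leading monomials $w_aw_b$, $a\ne b$, which we view
as the edges of a graph on $2L$ vertices.

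Let $\mathcal Z\subseteq\{\pm1\}^{2L}$ be the common zero set of these
polynomials. On $\mathcal Z$, a square-free monomial containing an edge is a
linear combination of smaller square-free monomials. To see this, multiply
the basis polynomial of that edge by the other variables of the monomial and
use $w_a^2=1$. The square-free monomials span all functions on $\mathcal Z$,
so by induction those containing no edge do as well. Hence $|\mathcal Z|$ is
at most the number of independent sets of the graph.

Take a maximal matching, with $\nu$ edges. Its $2\nu$ vertices meet all $d$
edges, so $\nu\ge d/(4L)\ge L/8-1/4$. An independent set cannot contain both
ends of a matching edge, and therefore
$|\mathcal Z|/2^{2L}\le(3/4)^\nu\le q_L$. \hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{haghighatshoar}
S.~Haghighatshoar, P.~Jung, and G.~Caire, ``Improved scaling law for activity
detection in massive MIMO systems,'' in \emph{Proc. IEEE ISIT}, 2018,
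pp.~381--385.

\bibitem{wang}
Z.~Wang, Y.-F. Liu, Z.~Wang, and W.~Yu, ``Covariance-based activity detection
in cooperative multi-cell massive MIMO: Scaling law and efficient
algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024,
arXiv:2311.15299.

\bibitem{fengler}
A.~Fengler, S.~Haghighatshoar, P.~Jung, and G.~Caire, ``Non-Bayesian activity
detection, large-scale fading coefficient estimation, and unsourced random
access with a massive MIMO receiver,'' \emph{IEEE Trans. Inf. Theory},
vol.~67, 2021.

\bibitem{fenglerjung}
A.~Fengler and P.~Jung, ``On the restricted isometry property of centered
self Khatri-Rao products,'' 2019, arXiv:1905.09245.

\bibitem{chenphase}
Z.~Chen, F.~Sohrabi, Y.-F. Liu, and W.~Yu, ``Phase transition analysis for
covariance-based massive random access with massive MIMO,'' \emph{IEEE Trans.
Inf. Theory}, vol.~68, 2022.

\bibitem{chenmulti}
Z.~Chen, F.~Sohrabi, and W.~Yu, ``Sparse activity detection in multi-cell
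massive MIMO exploiting channel large-scale fading,'' \emph{IEEE Trans.
Signal Process.}, vol.~69, 2021.

\bibitem{wangconf}
Z.~Wang, Y.-F. Liu, Z.~Wang, and W.~Yu, ``Scaling law analysis for covariance
based activity detection in cooperative multi-cell massive MIMO,'' in
\emph{Proc. IEEE ICASSP}, 2023, arXiv:2210.14688.

\bibitem{rv}
M.~Rudelson and R.~Vershynin, ``Hanson-Wright inequality and sub-gaussian
concentration,'' \emph{Electron. Commun. Probab.}, vol.~18, 2013.

\bibitem{adamczak}
R.~Adamczak, ``A note on the Hanson-Wright inequality for random vectors with
dependencies,'' \emph{Electron. Commun. Probab.}, vol.~20, 2015.

\bibitem{alpt}
R.~Adamczak, A.~E. Litvak, A.~Pajor, and N.~Tomczak-Jaegermann, ``Restricted
isometry property of matrices with independent columns and neighborly
polytopes by random sampling,'' \emph{Constr. Approx.}, vol.~34, 2011,
arXiv:0904.4723.

\bibitem{foucart}
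S.~Foucart and H.~Rauhut, \emph{A Mathematical Introduction to Compressive
Sensing}. Birkh\"auser, 2013.

\bibitem{glpt}
O.~Gu\'edon, A.~E. Litvak, A.~Pajor, and N.~Tomczak-Jaegermann, ``On the
interval of fluctuation of the singular values of random matrices,''
\emph{J. Eur. Math. Soc.}, vol.~19, 2017.

\bibitem{planvershynin}
Y.~Plan and R.~Vershynin, ``Random matrices acting on sets: Independent
columns,'' 2025, arXiv:2502.16827.

\bibitem{diao}
T.~Diao, X.~Hu, V.~V. Ulyanov, and H.~Wang, ``Uniform concentration for
$\alpha$-subexponential random operators,'' 2026, arXiv:2603.09487.

\bibitem{lecue}
G.~Lecu\'e and S.~Mendelson, ``Sparse recovery under weak moment
assumptions,'' \emph{J. Eur. Math. Soc.}, vol.~19, 2017.

\bibitem{bourgain}
J.~Bourgain, ``Random points in isotropic convex sets,'' in \emph{Convex
Geometric Analysis}, MSRI Publ., vol.~34. Cambridge Univ. Press, 1999.

\bibitem{lt}
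M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}. Springer,
1991.

\bibitem{asw}
E.~Abbe, A.~Shpilka, and A.~Wigderson, ``Reed-Muller codes for random
erasures and errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{baldi}
P.~Baldi and R.~Vershynin, ``Polynomial threshold functions, hyperplane
arrangements, and random tensors,'' \emph{SIAM J. Math. Data Sci.}, vol.~1,
2019.

\bibitem{geil}
O.~Geil and T.~H{\o}holdt, ``Footprints or generalized Bezout's theorem,''
\emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.

\end{thebibliography}
\end{document}
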